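\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\floatname{algorithm}{Mechanism}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\prices}{\mathbf{p}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\optpost}{\mathrm{OPT}_{\mathrm{post}}}
\newcommand{\Uprice}{U_{\mathrm{price}}}
\newcommand{\Pois}{\mathrm{Pois}}

\title{Highest Price First: A Short Proof for\\ Utility Maximization in Budget-Feasible Procurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer with a hard budget faces sellers whose private costs are drawn independently from known distributions, and wants to maximize utility, that is, value minus payments. Eden, Goldner, Kerner and Tsilivis recently proved that sequential posted prices recover a $0.2015$ fraction of the optimum. We give a short proof of a stronger statement. Discard the sellers whose utility per unit of price is below a threshold, and approach the rest from the highest price to the lowest. With suitable prices, this deterministic mechanism is a $\frac13$-approximation for arbitrary cost distributions. The proof consists of two elementary inequalities, and uses no split into cheap and expensive sellers, no correlation gap, and no ironing. Separately, we give a short proof of the exact guarantee of the original mechanism, for all values of its parameters.
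\end{abstract}

\section{Introduction}

Suppose that a laboratory has a grant of size $B$ with which to buy data sets from $n$ vendors. It knows that vendor $i$'s data is worth $v_i$, but it has only statistical knowledge of the cost $c_i$ of producing that data. The grant cannot be overdrawn, and whatever is left of it has other uses. Which offers should the laboratory make, and in what order?

This is the budget-feasible procurement problem of \citet{S10}, with a Bayesian prior and with buyer utility as the objective. The main result of \citet{EGKT26} is that sequential posted prices approximate it within a constant factor. Their Theorem~5 takes prices $p_i\le B$ that respect the budget in expectation, and produces a mechanism that always respects the budget and keeps a fraction $\rho(\alpha,\beta)$ of the expected utility of those prices. Tuning the parameters $\alpha,\beta$ and supplying optimal prices gives a $0.2015$-approximation to the optimal mechanism (their Corollaries~2 and~3).

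Their proof treats expensive and cheap sellers by different mechanisms. For the cheap sellers, it passes to a fractional knapsack problem, equalizes the prices one at a time, invokes a convex-order comparison of Bernoulli sums with Poisson variables, and proves that a certain Poisson expectation is monotone. The prices come from an exact solution of the soft-budget problem through virtual costs. Irregular distributions then require ironing, lotteries over prices, and a second pass through both cases.

\paragraph{Our Results.}
We show in Section~\ref{sec:main} that none of these steps is needed. A single rule keeps $\frac13$ of the expected utility of any given prices as above (Theorem~\ref{thm:prices}), which is more than $\rho(\alpha,\beta)$ for every $\alpha$ and $\beta$. The same rule, with one deterministic price per seller, is a $\frac13$-approximation to the optimal randomized mechanism for all independent cost distributions (Theorem~\ref{thm:main}). Both results hold for the weighted objectives of \citet{EGKT26}.

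Since our mechanism differs from theirs, we also prove their Theorem~5 for their own mechanism, with their exact ratio (Section~\ref{sec:two}). Section~\ref{sec:main} does not depend on this. The only result that we quote is Myerson's lemma.

\emph{Technical Contribution.}
We charge the buyer a shadow price $\lambda$ for each unit of budget. Utility then splits into $\lambda$ times the amount spent plus a surplus, as in the threshold proof of the prophet inequality. The usual obstacle under a knapsack constraint is that a small purchase can block a large one, which is why large items are normally handled separately. If prices are posted in decreasing order, the obstacle disappears: \emph{either half of the budget is spent, or nobody is blocked}. So the mechanism earns at least $\min\{\lambda B/2,R\}$, where $R$ is the expected surplus when nobody is blocked. If each price maximizes its own seller's contribution to $R$, weak duality bounds the optimum by $\lambda B+R$. Choosing $\lambda$ so that $R=\lambda B/2$ completes the proof. The prices never have to meet the budget in expectation, which is why lotteries and ironing do not arise.

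\subsection{Related Work}

\paragraph{Bayesian Budget-Feasible Procurement.}
\citet{EG14} maximize value under a soft budget. \citet{BH16} compute prices by Lagrangian relaxation, and enforce a hard budget in large markets using the correlation-gap method of \citet{Y11}. \citet{EGKT26} build on that analysis. Our prices solve the same single-seller Lagrangian problems as in these works, but we choose the multiplier differently.

\paragraph{Prophet Inequalities.}
Splitting a reward into a threshold and a surplus, and choosing the threshold to balance the two, is a classical technique \citep{SC84,CHMS10,KW12}. The argument closest to ours is that of \citet{DFKL17}. For a knapsack with an arbitrary arrival order, they obtain $\frac13$ when every item takes at most half of the capacity, and $\frac15$ in general, by treating large items separately. Our Lemma~\ref{lem:lower} is their small-item argument combined with a folklore fact about subset sum: greedy packing in decreasing order of size either packs everything or fills half of the knapsack. Sorting by size has also been used to repair randomly rounded solutions \citep{BKNS12,CVZ14}. We have not seen the combination stated before.

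\paragraph{Contention Resolution.}
An online contention resolution scheme for knapsack also turns a soft budget into a hard one, a route taken for procurement by \citet{BMMP24}. \citet{JMZ22} show that the best guarantee for a worst-case order is $1/(3+e^{-2})\approx0.319$, and \citet{MMS25} reach $\frac13$ when the order is reversed with probability one half. The latter scheme already yields the constant in Theorem~\ref{thm:prices}, so our contribution is the proof and the mechanism, not that constant. Both schemes are randomized, track the distribution of the remaining capacity, and rest on an inductive invariant for that distribution. More recently, \citet{ANN26} give a stationary scheme with guarantee $\frac14$ that separates heavy from light items. \citet{GP26} obtain $\frac12$ offline for the integral knapsack polytope, whereas a soft budget only provides a point of the fractional one.

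\section{Model and Preliminaries}

The buyer has a budget $B>0$ and a known value $v_i\ge0$ for hiring seller $i\in[n]$. The costs $c_i\ge0$ are private and independent, with arbitrary distribution functions $F_i(t)=\Pr[c_i\le t]$. A mechanism maps each vector of nonnegative reports to a possibly random set of hired sellers and to nonnegative payments. Its \emph{utility} is the total value of the hired sellers minus the total payment. We write $z^+=\max\{z,0\}$.

\paragraph{Benchmarks.}
Let $\optpost$ be the supremum of the expected utility over dominant-strategy incentive compatible (DSIC) mechanisms that, in every outcome, are individually rational (IR) and pay at most $B$ in total. We compete with a larger class. Let $x_i(z)$ and $m_i(z)$ be seller $i$'s probability of being hired and expected payment when $i$ reports $z$ and the others report truthfully.

\begin{definition}[Admissibility]
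A mechanism is \emph{admissible} if
\begin{enumerate}
\item[(i)] $m_i(c)-c\,x_i(c)\ge\max\{0,\ m_i(z)-c\,x_i(z)\}$ for all $i$ and all $c,z\ge0$;
\item[(ii)] $\sum_i\E[m_i(c_i)]\le B$; and
\item[(iii)] $x_i(z)=0$ for all $i$ and all $z>B$.
\end{enumerate}
We write $\opt$ for the supremum of the expected utility over admissible mechanisms.
\end{definition}

An IR mechanism with a hard budget cannot hire a seller whose cost exceeds $B$, so $\optpost\le\opt$.\footnote{\citet{EGKT26} rely on the same fact when they truncate the distributions at $B$. Without (iii), a lone seller of cost $2B$ and value $3B$ could be hired with probability $\frac12$, while every affordable posted price earns nothing.}

\begin{lemma}[\citealp{M81}]\label{lem:myerson}
Under condition (i), each $x_i$ is non-increasing, and $m_i(c)\ge c\,x_i(c)+\int_c^\infty x_i(z)\,dz$ for all $c\ge0$.
\end{lemma}

\paragraph{Posted prices.}
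Fix $\prices\in[0,B]^n$. To \emph{post} these prices to an ordered list of sellers is to go through the list, offering $p_i$ to seller $i$ if at least $p_i$ of the budget remains, and \emph{skipping} $i$ otherwise. A seller who receives an offer is hired, and paid $p_i$, exactly when $c_i\le p_i$. Such a mechanism is DSIC and IR, because no seller can influence their own offer, and it never exceeds the budget. Put
\[
q_i=F_i(p_i),\qquad u_i=v_i-p_i,\qquad \Uprice(\prices)=\sum_i q_iu_i .
\]
We call $\prices$ \emph{ex-ante feasible} if $\sum_iq_ip_i\le B$. For such prices and any $\alpha,\beta>1$, Theorem~5 of \citet{EGKT26} guarantees expected utility $\rho(\alpha,\beta)\,\Uprice(\prices)$, where
\begin{equation}\label{eq:rho}
\rho(\alpha,\beta)=\min\left\{\frac1\beta\Bigl(1-\frac1\alpha\Bigr)\Bigl(1-e^{-\alpha}\frac{\alpha^{\lfloor\alpha\rfloor}}{\lfloor\alpha\rfloor!}\Bigr),\ \Bigl(1-\frac1\beta\Bigr)\frac{1-e^{-\alpha}}{\alpha}\right\}.
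\end{equation}
The product of the two terms is at most $\frac1\alpha(1-\frac1\alpha)\cdot\frac1\beta(1-\frac1\beta)\le\frac1{16}$, so $\rho(\alpha,\beta)\le\frac14$ always.

\section{Utility Maximization with a Single Threshold}\label{sec:main}

We first analyze the mechanism for given prices, and then choose the prices.

\subsection{Enforcing the Hard Budget}

The mechanism demands a return of at least $\lambda$ on every unit that it spends. Among the sellers who meet this standard, it visits the most expensive first, while there is still room for them.

\begin{algorithm}[htbp]
\caption{Highest Price First, $\mech(\lambda;\prices)$}
\begin{algorithmic}[1]
\STATE Let $N=\{i: u_i\ge\lambda p_i\}$.
\STATE Post the prices $\prices$ to the sellers of $N$ in decreasing order of $p_i$, breaking ties by index.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:lower}
For all $\prices\in[0,B]^n$ and $\lambda\ge0$, the expected utility of $\mech(\lambda;\prices)$ is at least
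\[
\min\Bigl\{\frac{\lambda B}{2},\ \sum_iq_i(u_i-\lambda p_i)^+\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the total payment, and let $\pi=\Pr[S\le B/2]$. Suppose that $i\in N$ is skipped at a moment when $s$ has been spent, so that $s+p_i>B$. Since $p_i\le B$, some earlier seller was hired, and that seller's price is at least $p_i$. Hence $2S\ge2s\ge s+p_i>B$.

Each $i\in N$ therefore receives an offer with probability at least $\pi$. Whether $i$ receives an offer depends only on the costs of earlier sellers, so $i$ is hired with probability at least $\pi q_i$. Writing $u_i=\lambda p_i+(u_i-\lambda p_i)$, the expected utility equals
\[
\lambda\,\E[S]+\sum_{i\in N}\Pr[i\text{ is hired}]\,(u_i-\lambda p_i)
\ \ge\ (1-\pi)\,\frac{\lambda B}{2}+\pi\sum_iq_i(u_i-\lambda p_i)^+ .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:prices}
Let $\prices\in[0,B]^n$ be ex-ante feasible, with $U=\Uprice(\prices)\ge0$. For $\lambda=\frac{2U}{3B}$, the expected utility of $\mech(\lambda;\prices)$ is at least $U/3$.
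\end{theorem}

\begin{proof}
In Lemma~\ref{lem:lower}, the first term is $U/3$, and the second is at least $\sum_iq_i(u_i-\lambda p_i)\ge U-\lambda B=U/3$.
\end{proof}

\subsection{Choosing the Prices}

Lemma~\ref{lem:lower} does not require ex-ante feasibility, so we may simply pick the prices that maximize its second term. For $\lambda\ge0$, define
\begin{equation}\label{eq:R}
R_i(\lambda)=\max_{0\le t\le B}F_i(t)\,\bigl(v_i-(1+\lambda)t\bigr)^+,\qquad R(\lambda)=\sum_iR_i(\lambda).
\end{equation}
The maximum is attained because $F_i$ is upper semicontinuous. Each $R_i$ is nonnegative, non-increasing and $B$-Lipschitz, so there is a unique $\lambda^*\ge0$ with
\[
R(\lambda^*)=\lambda^*B/2 .
\]
The function $R$ also bounds the benchmark, for the standard reason that a monotone allocation rule is a mixture of posted prices.

\begin{lemma}\label{lem:upper}
For every $\lambda\ge0$, we have $\opt\le\lambda B+R(\lambda)$.
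\end{lemma}

\begin{proof}
Fix an admissible mechanism and a seller $i$. For $y\in(0,1)$, let $I_y=\{z\ge0:x_i(z)>y\}$. By monotonicity and (iii), $I_y$ is $[0,t_y)$ or $[0,t_y]$ for some $t_y\in[0,B]$. We have $x_i(c)=\int_0^1\one[c\in I_y]\,dy$, and substituting this into Lemma~\ref{lem:myerson} gives $m_i(c)\ge\int_0^1t_y\,\one[c\in I_y]\,dy$. Since $\Pr[c_i\in I_y]\le F_i(t_y)$,
\[
\E\bigl[v_ix_i(c_i)-(1+\lambda)m_i(c_i)\bigr]\ \le\ \int_0^1\Pr[c_i\in I_y]\,\bigl(v_i-(1+\lambda)t_y\bigr)\,dy\ \le\ R_i(\lambda).
\]
Sum over $i$, and add the inequality $\lambda\sum_i\E[m_i(c_i)]\le\lambda B$ from (ii).
\end{proof}

\begin{theorem}\label{thm:main}
For arbitrary independent costs, let $p_i^*$ attain the maximum in \eqref{eq:R} at $\lambda^*$. Then $\mech(\lambda^*;\prices^*)$ is deterministic, DSIC and IR, never pays more than $B$, and has expected utility at least $\frac13\opt\ge\frac13\optpost$.
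\end{theorem}

\begin{proof}
Only the utility bound needs proof. Both terms in Lemma~\ref{lem:lower} equal $\lambda^*B/2$, and Lemma~\ref{lem:upper} gives $\opt\le3\lambda^*B/2$.
\end{proof}

\subsection{Generalized Objectives and Computation}

\paragraph{Weighted objectives.}
Suppose that seller $i$'s value has weight $a_i\ge0$ in the objective, and that the payment to $i$ has weight $b_i\ge0$. Set $u_i=a_iv_i-b_ip_i$. In \eqref{eq:R} and in the proof of Lemma~\ref{lem:upper}, replace $v_i$ by $a_iv_i$ and $1+\lambda$ by $b_i+\lambda$. Both theorems then hold with the same proofs. The case $b_i=0$ is value maximization.

\paragraph{Computing the prices.}
Given $\lambda$ and $\prices$, the mechanism runs in time $O(n\log n)$. Evaluating $R(\lambda)$ takes $n$ one-dimensional maximizations, of the same kind as those solved by \citet{EGKT26}. Any $\lambda\in[(1-\varepsilon)\lambda^*,\lambda^*]$ satisfies $R(\lambda)\ge\lambda B/2$, so with its maximizing prices it earns at least $\lambda B/2\ge\frac{1-\varepsilon}{3}\opt$. The inequalities $R(0)-nB\lambda^*\le\lambda^*B/2\le R(0)$ locate $\lambda^*$ within a factor of $2n+1$. Bisection therefore finds such a $\lambda$ with $O(\log(n/\varepsilon))$ evaluations of $R$.

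\section{The Two-Branch Mechanism Revisited}\label{sec:two}

We now prove the bound \eqref{eq:rho} for the mechanism of \citet{EGKT26} itself. The two cases, and the idea of comparing each prefix of the order with a Poisson variable, come from their proof and from \citet{BH16}. The saving is that one directly proved inequality covers both cases, as well as the lotteries over prices that they use for irregular distributions.

Accordingly, the prices $p_i$ may now be random, independent of each other and of the costs. We assume $0\le p_i\le\min\{B,v_i\}$.\footnote{The condition $p_i\le v_i$ holds for the prices of \citet{EGKT26}, and their proof uses it too.} Let $A_i=\one[c_i\le p_i]$, so that ex-ante feasibility reads $\sum_i\E[p_iA_i]\le B$. Define
\[
H=\{i:p_i\ge B/\alpha\},\qquad L=[n]\setminus H,\qquad U_H=\E\sum_{i\in H}u_iA_i,\qquad U_L=\E\sum_{i\in L}u_iA_i,
\]
and let $\Uprice=U_H+U_L$. The \emph{two-branch mechanism} first draws the prices. If $U_H\ge(1-\frac1\beta)\Uprice$, it posts them to $H$ in decreasing order of $u_i$. Otherwise, it posts them to $L$ in decreasing order of $u_i/p_i$.

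The inequality we need is a standard one. We prove it with a chord argument in the style of \citet{H63}, followed by thinning.

\begin{lemma}\label{lem:poisson}
Let $T=\sum_iX_i$, where the $X_i\in[0,1]$ are independent and $\E[T]\le\alpha$. Let $Y\sim\Pois(\alpha)$. Then, for every $k>0$,
\[
\E[\min(k,T)]\ \ge\ \frac{\E[\min(k,Y)]}{\alpha}\cdot\E[T].
\]
\end{lemma}

\begin{proof}
Let $Z_i\sim\Pois(\E[X_i])$ be independent of each other and of the $X_j$. Fix $s\ge0$, let $h(z)=\min(k,s+z)$, and let $\ell$ be the affine function that agrees with $h$ at $0$ and $1$. By concavity, $h\ge\ell$ on $[0,1]$ and $h\le\ell$ on the nonnegative integers. Hence $\E[h(X_i)]\ge\ell(\E[X_i])\ge\E[h(Z_i)]$. Replacing each $X_i$ by $Z_i$ in turn gives $\E[\min(k,T)]\ge\E[\min(k,Z)]$, where $Z\sim\Pois(\E[T])$.

Now realize $Z$ by keeping each of $Y$ points independently with probability $\E[T]/\alpha$. When $Y\ge1$, we have $\min(k,Z)\ge\frac ZY\min(k,Y)$ and $\E[\frac ZY\mid Y]=\E[T]/\alpha$. Taking expectations proves the lemma.
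\end{proof}

\begin{theorem}[{\citealp[Theorem~5]{EGKT26}}]\label{thm:two}
For ex-ante feasible prices as above and all $\alpha,\beta>1$, the two-branch mechanism has expected utility at least $\rho(\alpha,\beta)\,\Uprice$.
\end{theorem}

\begin{proof}
Choose the unit of money so that $B=\alpha$. Then $H=\{i:p_i\ge1\}$.

\emph{Case 1: $U_H\ge(1-\frac1\beta)\Uprice$.}
For $\tau\ge0$, let $T_\tau=\sum_iA_i\,\one[i\in H,\ u_i>\tau]$. Then $\E[T_\tau]\le\sum_i\E[p_iA_i]\le\alpha$, and $\int_0^\infty\E[T_\tau]\,d\tau=U_H$. The first seller in the order with $A_i=1$ is hired, so the utility exceeds $\tau$ whenever $T_\tau\ge1$. By Lemma~\ref{lem:poisson} with $k=1$, the expected utility is at least
\[
\int_0^\infty\E[\min(1,T_\tau)]\,d\tau\ \ge\ \frac{1-e^{-\alpha}}{\alpha}\,U_H .
\]

\emph{Case 2: $U_L>\frac1\beta\Uprice$.}
Sellers with price $0$ are never skipped and use no budget. They deliver their share of $U_L$ in full, so we may remove them from $L$. Let $T_\tau=\sum_ip_iA_i\,\one[i\in L,\ u_i>\tau p_i]$. Then $\E[T_\tau]\le\alpha$, and $\int_0^\infty\E[T_\tau]\,d\tau=U_L$. The sellers of $L$ with $u_i>\tau p_i$ form a prefix of the order; let $S_\tau$ be the amount paid to them. If none of them is skipped, then $S_\tau=T_\tau$, and otherwise $S_\tau>\alpha-1$. Either way, $S_\tau\ge(1-\frac1\alpha)\min(\alpha,T_\tau)$. By Lemma~\ref{lem:poisson} with $k=\alpha$, the expected utility is
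\[
\int_0^\infty\E[S_\tau]\,d\tau\ \ge\ \Bigl(1-\frac1\alpha\Bigr)\frac{\E[\min(\alpha,Y)]}{\alpha}\,U_L .
\]
Finally, the identity $j\Pr[Y=j]=\alpha\Pr[Y=j-1]$ gives
\[
\frac{\E[\min(\alpha,Y)]}{\alpha}=\Pr\bigl[Y<\lfloor\alpha\rfloor\bigr]+\Pr\bigl[Y>\lfloor\alpha\rfloor\bigr]=1-e^{-\alpha}\frac{\alpha^{\lfloor\alpha\rfloor}}{\lfloor\alpha\rfloor!}.\qedhere
\]
\end{proof}

\section{Discussion}

In the two-branch mechanism, the order favors the profitable sellers, and a case split keeps cheap sellers from blocking expensive ones. In ours, a threshold selects the profitable sellers, which leaves the order free to deal with blocking. The same threshold then serves as the dual variable that bounds the optimum.

We do not know the best constant in Theorem~\ref{thm:prices}. It is at most $(1-e^{-2})/2\approx0.432$, a bound familiar from knapsack contention resolution \citep{JMZ22}: take $n\to\infty$ identical sellers with price just above $B/2$ and acceptance probability just below $2/n$, of whom at most one can be hired. It would be interesting to know whether a threshold that changes along the order can approach this bound with a comparably short proof.

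\end{document}
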